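# Riesz bases for lattice multi-tiles by counting roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded measurable set that tiles $\mathbb R^d$ at level $k$ by a lattice has a Riesz basis of exponentials. The frequencies can be taken to be $k$ translates of the dual lattice, chosen independently of the set. We give a short proof of this theorem of Grepstad–Lev and Kolountzakis. It uses no splitting into fundamental domains, no matrices or determinants, and no lower-bound estimate. It rests on the fact that a nonzero polynomial of degree less than $k$ can have any $k-1$ prescribed roots, but cannot have $k$ roots.

## 1. Introduction

Write $e(t)=e^{2\pi i t}$. Let $\Lambda=A\mathbb Z^d$ be a lattice in $\mathbb R^d$, with cell $Q=A[0,1)^d$ and dual lattice $\Lambda^*=A^{-\top}\mathbb Z^d$. A measurable set $\Omega\subset\mathbb R^d$ is a *$k$-tile* for $\Lambda$ if
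$$
\#\{\lambda\in\Lambda:\ x+\lambda\in\Omega\}=k\qquad\text{for almost every }x\in\mathbb R^d .
$$
A *Riesz basis* is the image of an orthonormal basis under a bounded linear bijection with bounded inverse.

Fix $a\in\mathbb R^d$ such that
$$
a\cdot\lambda\notin\mathbb Z\qquad\text{for all }\lambda\in\Lambda\setminus\{0\}. \tag{1}
$$
For example, take $a=A^{-\top}(\theta,\theta^2,\dots,\theta^d)^\top$ with $\theta=2^{1/(d+1)}$. This works because $X^{d+1}-2$ is irreducible over $\mathbb Q$.

**Theorem.** *For every $k\ge1$ and every bounded $k$-tile $\Omega$ for $\Lambda$, the functions*
$$
e\big((ja+\gamma)\cdot x\big),\qquad j=0,\dots,k-1,\quad \gamma\in\Lambda^*, \tag{2}
$$
*form a Riesz basis of $L^2(\Omega)$.*

The shifts $0,a,\dots,(k-1)a$ depend only on $\Lambda$ and $k$, and nothing is assumed about $\partial\Omega$. So this contains the full statement of Kolountzakis's theorem [12, Theorem 1].

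### Earlier proofs

The case $k=1$ is due to Fuglede [8]. Grepstad and Lev [10] used quasicrystals to obtain a Riesz basis for every bounded $k$-tile whose boundary has measure zero. Kolountzakis [12] removed the assumption on the boundary with an elementary proof, which has four steps before the final Fourier expansion.

1. Split $\Omega$ measurably into $k$ fundamental domains, so as to number the points of each set $\Omega\cap(x+\Lambda)$.
2. Use the numbering to turn the problem into a family of $k\times k$ linear systems, and factor their matrices so that only finitely many occur.
3. Expand the determinants as trigonometric polynomials in the shifts, and choose the shifts outside all the zero sets.
4. Bound the matrices and their inverses uniformly, and integrate the resulting inequalities.

Agora, Antezana and Cabrelli [1] recast steps 1, 2 and 4 as a criterion in terms of fibre matrices. Step 3 has since been shortened, because shifts in arithmetic progression give Vandermonde matrices. This choice is used by Cabrelli and Carbajal [5] and by Cabrelli, Hare and Molter [6, Corollary 4.2]. For a recent treatment by fibre methods, see Agora, Antezana and Carbajal [2].

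The simplest earlier proof that I know of therefore consists of steps 1, 2 and 4 together with the Vandermonde determinant. It also yields the Theorem in the form stated above.

### What is new

The contribution is the proof in Section 2, which removes the reduction to fibre matrices, and with it all four steps.

Instead of solving a linear system at each point, we observe that the combination of translates
$$
\sum_{\lambda\in\Lambda}p\big(e(a\cdot\lambda)\big)\,f(x-\lambda)
$$
has an expansion in the system (2) for every polynomial $p$ of degree less than $k$. After cutting $f$ into finitely many pieces, only $k-1$ unwanted translates of each piece meet $\Omega$. A single polynomial with $k-1$ roots cancels them. Expansions are unique because such a polynomial cannot have $k$ roots.

Several ingredients are borrowed. The expression of $f$ through periodic functions, and the observation that a bounded set has only finitely many lattice patterns, come from [12]. The progression of shifts is that of [5, 6]. The cancelling polynomial is the one in Lagrange interpolation. Cancelling unwanted translates, or aliases, is a classical idea in the sampling of multiband signals [4, 11].

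The only theorems of analysis we use are the $L^2$ theory of Fourier series and Banach's theorem that a bounded linear bijection between Hilbert spaces has a bounded inverse. Section 3 shows that the latter can be replaced by the Cauchy–Schwarz inequality.

## 2. Proof of the Theorem

Put $z(x)=e(a\cdot x)$. Then $z(x+y)=z(x)z(y)$, so by (1) the function $z$ is one-to-one on each coset of $\Lambda$.

Let $H$ be the space of $\Lambda$-periodic, locally square-integrable functions, with $\|g\|^2=|Q|^{-1}\int_Q|g|^2$. Define
$$
T:H^k\to L^2(\Omega),\qquad T(g_0,\dots,g_{k-1})=\sum_{j=0}^{k-1}g_jz^j .
$$
This operator is bounded, since finitely many lattice translates of $Q$ cover $\Omega$. The functions $e(\gamma\cdot x)$, $\gamma\in\Lambda^*$, form an orthonormal basis of $H$, so $T$ maps an orthonormal basis of $H^k$ to the system (2). By Banach's theorem it suffices to show that $T$ is bijective.

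**$T$ is one-to-one.** Suppose $Tg=0$. Since the $g_j$ are periodic and $\Lambda$ is countable, for almost every $x$ the polynomial $w\mapsto\sum_{j<k}g_j(x)w^j$ vanishes at the $k$ distinct points $z(y)$, $y\in\Omega\cap(x+\Lambda)$. Hence all its coefficients $g_j(x)$ are zero.

**$T$ is onto.** Let $f\in L^2(\Omega)$, extended by zero to $\mathbb R^d$. For $x\in\Omega$ put
$$
S(x)=\{\lambda\in\Lambda\setminus\{0\}:\ x+\lambda\in\Omega\}.
$$
This is a subset of the finite set $\Lambda\cap(\Omega-\Omega)$. It depends measurably on $x$ and has $k-1$ elements almost everywhere. By linearity we may therefore assume that $S(x)$ equals one fixed set $S$, of size $k-1$, wherever $f(x)\neq0$. Set
$$
p(w)=\prod_{\lambda\in S}\big(w-z(\lambda)\big)=\sum_{j=0}^{k-1}c_jw^j,
\qquad
g_j(x)=c_j\sum_{\lambda\in\Lambda}\frac{f(x-\lambda)}{z(x-\lambda)^{j}} . \tag{3}
$$
The last sum is periodic and locally finite, so $g_j\in H$. Since $z(x)/z(x-\lambda)=z(\lambda)$,
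$$
Tg(x)=\sum_{\lambda\in\Lambda}p\big(z(\lambda)\big)\,f(x-\lambda),\qquad x\in\Omega .
$$
If $\lambda\ne0$ and $f(x-\lambda)\neq0$, then $x\in\Omega$ gives $\lambda\in S(x-\lambda)=S$, so $p(z(\lambda))=0$. Only the term $\lambda=0$ remains, and $Tg=p(1)f$. Finally, $p(1)\neq0$ by (1). $\qquad\blacksquare$

## 3. Further consequences of the argument

The proof of the Theorem is complete, and nothing in this section is needed for it.

### Coefficients and constants

For almost every $x\in\Omega$, define $b_0(x),\dots,b_{k-1}(x)$ by
$$
\sum_{j=0}^{k-1}b_j(x)w^j=\prod_{\lambda\in S(x)}\frac{w-z(\lambda)}{1-z(\lambda)} . \tag{4}
$$
Each $b_j$ is measurable and takes finitely many values. Choose $\delta>0$ such that $|1-z(\lambda)|\ge\delta$ for all nonzero $\lambda\in\Lambda\cap(\Omega-\Omega)$.

**Proposition.** *The coefficients of $f\in L^2(\Omega)$ in the basis (2) are*
$$
f_{j,\gamma}=\frac1{|Q|}\int_\Omega f(x)\,b_j(x)\,e\big(-(ja+\gamma)\cdot x\big)\,dx ,
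$$
*and they satisfy*
$$
\frac{|Q|}{k}\Big(\frac\delta2\Big)^{2k-2}\sum_{j,\gamma}|f_{j,\gamma}|^2
\ \le\ \|f\|_{L^2(\Omega)}^2\ \le\ k^2|Q|\sum_{j,\gamma}|f_{j,\gamma}|^2 . \tag{5}
$$

*Proof.* Divide the functions $g_j$ in (3) by $p(1)$ and add over the pieces of $f$. This shows that $g=T^{-1}f$ is given by
$$
g_j(x)=\sum_{\lambda\in\Lambda}(f\,b_j\,z^{-j})(x-\lambda). \tag{6}
$$
The numbers $f_{j,\gamma}$ are the Fourier coefficients of $g_j$. Their formula follows from the identity $\int_Q\sum_\lambda h(x-\lambda)\,dx=\int_{\mathbb R^d}h$, and Parseval's identity gives $\sum|f_{j,\gamma}|^2=\sum_j\|g_j\|^2$.

Expanding (4) gives $\sum_j|b_j|\le(2/\delta)^{k-1}$. For almost every $x$, the sum (6) has at most $k$ nonzero terms. By Cauchy–Schwarz,
$$
\sum_j\|g_j\|^2\le\frac{k}{|Q|}\int_\Omega|f|^2\sum_j|b_j|^2
\le\frac k{|Q|}\Big(\frac2\delta\Big)^{2k-2}\|f\|^2_{L^2(\Omega)} .
$$
In the other direction, $|f|^2\le k\sum_j|g_j|^2$ on $\Omega$, and the tiling condition gives $\int_\Omega|g_j|^2=k|Q|\,\|g_j\|^2$. $\qquad\blacksquare$

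This bounds $T^{-1}$ directly, without Banach's theorem. For $k=1$, both inequalities in (5) are equalities, and we recover Fuglede's orthogonal basis.

Frederick and Okoudjou [7] give the dual basis for general shifts in terms of inverse fibre matrices. By uniqueness, their formula agrees with ours for the shifts $ja$, up to normalization. The bound on $\sum_j|b_j|$ is the estimate Gautschi [9] uses for inverse Vandermonde matrices.

### Remarks

**Condition (1) is necessary when $k\ge2$.** Suppose $z(\lambda)=1$ for some nonzero $\lambda\in\Lambda$. Then every function in (2) has period $\lambda$. The system is therefore incomplete on the $k$-tile $Q+\{0,\lambda,\dots,(k-1)\lambda\}$.

**Frames.** The proof that $T$ is onto needs only $\#S(x)\le k-1$. Suppose that $\Omega$ is bounded and measurable, and that its lattice translates cover almost every point *at most* $k$ times. Then (2) is the image of an orthonormal basis under a bounded surjection, that is, a frame for $L^2(\Omega)$. This is the Euclidean case of [3, Theorem 1.1(2)], which is proved there by first enlarging $\Omega$ to a $k$-tile.

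**Generic shifts.** Kolountzakis also remarks that almost every $k$-tuple of shifts $(a_0,\dots,a_{k-1})$ works. The same argument recovers this. Suppose that no sum
$$
\varphi(\lambda)=\sum_{j<k}c_j\,e(a_j\cdot\lambda),\qquad c\ne0,
$$
has $k$ zeros in $\Lambda$. Given a set $S$ of $k-1$ nonzero lattice points, a dimension count provides such a $\varphi$ vanishing on $S$, and then $\varphi(0)\neq0$. Section 2 now applies with $e(a_j\cdot x)$ in place of $z(x)^j$ and $\varphi(\lambda)$ in place of $p(z(\lambda))$.

The supposition fails only on the zero sets of the countably many functions $\det\big(e(a_j\cdot\lambda_r)\big)_{j,r}$, where $\lambda_1,\dots,\lambda_k\in\Lambda$ are distinct. Each of these is real-analytic in the shifts and nonzero at $a_j=ja$, so its zero set has measure zero.
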